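\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{teo}{Theorem}[section]
\newtheorem{lem}[teo]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[teo]{Remark}

\newcommand{\um}{\mathcal O(p)}
\newcommand{\sy}{\mathcal S}
\newcommand{\eps}{\varepsilon}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\begin{document}

\title{The sharp radius for minimal geodesics in the orbit of the Jones projection\footnote{2020 MSC. Primary 58B20; Secondary 46L37, 53C22, 53C30.}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent Let $N\subsetneq M$ be II$_1$ factors with index $\lambda^{-1}<\infty$, and give the orbit $\um\simeq U_M/U_N$ of the Jones projection the weak Riemannian metric of the trace. We prove that two points at norm distance less than $2\sqrt{\lambda(1-\lambda)}$ are joined by a unique curve of minimal length. This curve is a geodesic, and no condition is imposed on the competing curves. The radius is optimal for every inclusion. For separable factors we also decide the global problem: all pairs of points are joined by minimal geodesics if and only if the index is $2$. For every larger index, existence fails in each ball of larger radius.\footnote{{\bf Keywords and phrases:} finite index subfactor, homogeneous space, minimal geodesic, Hopf--Rinow theorem, Pimsner--Popa inequality.}
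\end{abstract}

\section{Introduction}

Consider a proper inclusion $N\subset M$ of II$_1$ factors of finite index $[M:N]=\lambda^{-1}$, so that $\lambda\le 1/2$. Let $\tau$ be the trace, $E:M\to N$ the trace preserving expectation and $p$ the Jones projection. The quotient $U_M/U_N$ of the unitary groups is realized as the orbit
$$
\um=\{upu^*:u\in U_M\}.
$$
Andruchow and Larotonda \cite{al} measured curves in $\um$ with the norm $\|y\|_2=\tau(y^*y)^{1/2}$. The tangent spaces are then incomplete, but the geodesic distance is complete. The geodesics through $p$ are the curves
$$
\gamma_x(t)=e^{itx}pe^{-itx},\qquad x=x^*\in M,\quad E(x)=0 .
$$
Their main existence result \cite[Theorem 5.3]{al} gives an unspecified $r>0$ such that each $q\in\um$ with $\|q-p\|<r$ is reached by a geodesic which is shorter than the curves \emph{that stay in this ball}. The restriction matters, because a curve of very small length may travel far in the operator norm.

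This theory was extended to other homogeneous spaces by Chiumiento \cite{ch}, and to $k$-norms by Andruchow, Chiumiento and Larotonda \cite{acl}. Their minimality results are local as well. For the quotient metric of the operator norm, minimality up to length $\pi/2$ is due to Dur\'an, Mata-Lorenzo and Recht \cite{dmr}. Miglioli \cite{mi} showed that $\pi/2$ is the optimal radius of the spectral balls of $U_M$ on which the squared trace distance is convex. Recently Larotonda \cite{la} treated the initial value problem in quotients of $U(n)$ for all unitarily invariant norms, with arbitrary competitors. He assumes that the velocity is less than $\pi/2$ in the given norm, normalized to dominate the operator norm. This normalization, which keeps the competitors inside a region of convexity, is not possible for the trace norm of a II$_1$ factor.

Here we remove the restriction on the competitors and find the best radius. Put
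$$
r_\lambda=2\sqrt{\lambda(1-\lambda)} .
$$
We prove (Theorem \ref{main}) that two points of $\um$ at norm distance less than $r_\lambda$ are joined by exactly one minimal curve, which is a geodesic. In every inclusion there is a point $q_0$ with $\|q_0-p\|=r_\lambda$ which is reached by infinitely many minimal geodesics. For the initial value problem, $\gamma_x$ is minimal on $[0,1]$ whenever $\|x\|\le\pi/2$ (Theorem \ref{initial}).

One may still ask whether minimal geodesics exist beyond this radius. The Hopf--Rinow theorem holds in $U_M$ and in its Grassmann manifold \cite{ar,acl}, though it can fail in complete Hilbert manifolds \cite{at}. We show (Theorem \ref{hr}) that it holds in $\um$ when the index is $2$. When the index is larger and $M$ is separable, there are points arbitrarily close to $q_0$ which no minimal curve joins to $p$.

Several tools are borrowed. The reduction to $U_M$ by horizontal lifting comes from \cite{al}. In Theorem \ref{near} we use the gradient iteration for Karcher's center of mass \cite{ka}, and the representation of the logarithm by harmonic means which is standard for operator means (see \cite{pa}). Convergence is obtained from the Earle--Hamilton theorem, as was done for another operator equation in \cite{hrs}. The folding step is an operator version of Afsari's reflection argument \cite{af}.

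The paper is organized as follows. Section 2 reduces the problem to finding nearest points in $U_N$. Section 3 studies these nearest points, without using the index. In Section 4 we obtain the sharp radius. Section 5 contains a perturbation analysis at $q_0$, which is applied in Section 6 to the Hopf--Rinow property.

\section{Distances in $U_M$ and in $\um$}

The subscript $h$ denotes selfadjoint parts, and a \emph{symmetry} is a selfadjoint unitary. Curves are piecewise $C^1$ in the operator norm, and $L_2(\gamma)=\int\|\dot\gamma\|_2$. A curve is \emph{minimal} if no curve with the same endpoints is shorter. Uniqueness is understood up to reparametrization. We need the following facts \cite{jo,pp}.
\begin{enumerate}
\item $pyp=E(y)p$ for $y\in M$, $\{p\}'\cap M=N$, and $\|np\|=\|n\|$ for $n\in N$.
\item $E(y)\ge\lambda y$ for $y\ge0$. Since $M_2(N)\subset M_2(M)$ has the same index, the map $E-\lambda\,\mathrm{id}$ is $2$-positive.
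\item (Downward basic construction.) There is a projection $e\in M$ with $E(e)=\lambda$ such that $P=N\cap\{e\}'$ is a subfactor of $N$ of index $\lambda^{-1}$, and $ene=E_P(n)e$ for $n\in N$.
\end{enumerate}
If $n\in N$ and $n^\circ=n-E_P(n)$, the third fact gives
\begin{equation}\label{corners}
\begin{gathered}
\|ene\|_2^2=\lambda\|E_P(n)\|_2^2,\qquad \|en(1-e)\|_2^2=\|(1-e)ne\|_2^2=\lambda\|n^\circ\|_2^2,\\
\|(1-e)n(1-e)\|_2^2=(1-\lambda)\|E_P(n)\|_2^2+(1-2\lambda)\|n^\circ\|_2^2 .
\end{gathered}
\end{equation}

For normal $a,b\in M$ and $y\in M$ there is a positive measure $\nu$ with $\tau(y^*F(a)yG(b))=\int F(s)G(t)\,d\nu(s,t)$. We call it the joint spectral measure. It shows that
\begin{equation}\label{lip}
\|F(a)y-yF(b)\|_2\le \mathrm{Lip}(F)\,\|ay-yb\|_2 .
\end{equation}

Let $d_2$ be the bi-invariant geodesic distance of $U_M$. If $uv^*=e^{ix}$ with $x\in M_h$ and $\|x\|\le\pi$, then $d_2(u,v)=\|x\|_2$ (\cite{ar}, \cite[Theorem 3.5]{acl}). Equivalently,
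\begin{equation}\label{dist}
d_2(u,v)^2=\tau\big(h(\re uv^*)\big),\qquad h=\arccos^2 .
\end{equation}
The differential of $\exp$ at an antihermitian point contracts the $2$-norm. Hence
\begin{equation}\label{expo}
d_2(e^{ix},e^{iy})\le\|x-y\|_2,\qquad x,y\in M_h .
\end{equation}
We say that $v\in U_N$ is a \emph{nearest point} to $u\in U_M$ if it minimizes $d_2(u,\cdot)$ on $U_N$.

\begin{lem}\label{reduce}
A minimal curve from $p$ to $q=upu^*$ exists if and only if $u$ has a nearest point $v$. In that case write $uv^*=e^{ix}$ with $x\in M_h$, $\|x\|\le\pi$. Then $E(x)=0$, and $\gamma_x|_{[0,1]}$ is a minimal curve from $p$ to $q$. If $v$ is unique and $\|x\|<\pi$, it is the only one.
\end{lem}

\begin{proof}
By \cite[Section 3]{al}, a curve $\gamma$ from $p$ to $q$ has a horizontal lifting $\Gamma$, going from $1$ to some $uv^*$ with $v\in U_N$, and $L_2(\gamma)=\sqrt{2\lambda}\,L_2(\Gamma)$. Conversely, if $uv^*=e^{ix}$, the curve $e^{itx}pe^{-itx}$ ends at $q$ and has length $\sqrt{2\lambda}\,\|x-E(x)\|_2$. Thus the distance from $p$ to $q$ is $\sqrt{2\lambda}\inf_v d_2(u,v)$, and all assertions but the last follow.

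Under the last hypothesis, the lifting $\Gamma$ of a minimal curve is minimal from $1$ to $e^{ix}$. Let $w$ be a point of $\Gamma$ other than its endpoints. Write $w=e^{ix_1}$ and $e^{ix}=we^{ix_2}$ with $\|x_j\|\le\pi$, so that $\|x_1\|_2+\|x_2\|_2=\|x\|_2$. If $x_1$ were not a positive multiple of $x_2$, we could cut the corner at $w$ by (\ref{expo}) and obtain a shorter curve. So $x_1=ty$ and $x_2=(1-t)y$, with $e^{iy}=e^{ix}$ and $\|y\|_2=\|x\|_2$. As $\|x\|<\pi$, this forces $y=x$. Hence $w=e^{itx}$, where $t\|x\|_2$ is the length of $\Gamma$ up to $w$.
\end{proof}

\section{Convexity and nearest points}

The function $d_2(u,\cdot)^2$ is not geodesically convex on $U_N$. However, (\ref{dist}) exhibits it as the restriction of a function which is convex in the linear sense.

\begin{lem}\label{klein}
Let $u\in U_M$, $v_0,v\in U_N$ and $n=v-v_0$. If $uv_0^*=e^{ix}$ with $x\in M_h$, $\|x\|<\pi$, then
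$$
d_2(u,v)^2\ge d_2(u,v_0)^2+\tau\big(E(x\cot x)nn^*\big)-2\|E(x)\|_2\|n\|_2+\tfrac13\|\re (un^*)\|_2^2 .
$$
\end{lem}

\begin{proof}
The series $h(c)=2(1-c)+\frac13(1-c)^2+\cdots$ has positive coefficients. Therefore $h(c)\ge h(c_0)+h'(c_0)(c-c_0)+\frac13(c-c_0)^2$ for $c\in[-1,1]$, $c_0\in(-1,1]$. Integrate this against the joint spectral measure of $B=\re uv^*$ and $B_0=\cos x$, with $y=1$. We obtain Klein's inequality
$$
\tau(h(B))\ge\tau(h(B_0))+\tau\big(h'(B_0)(B-B_0)\big)+\tfrac13\|B-B_0\|_2^2 .
$$
Here $B-B_0=\re(un^*)$ and $h'(B_0)=-2x/\sin x$. With $w=v_0v^*\in N$, the linear term equals
$$
-2\re\tau\big((x\cot x+ix)(w-1)\big)=\tau\big(x\cot x\,(2-2\re w)\big)+2\tau(x\im w).
$$
Finally $2-2\re w=nn^*$ and $\|\im w\|_2\le\|n\|_2$.
\end{proof}

\begin{teo}\label{initial}
Let $x\in M_h$ satisfy $E(x)=0$, $\|x\|<\pi$ and $E(x\cot x)\ge0$. Then $\gamma_x$ is minimal on $[0,1]$. In particular this holds if $E(x)=0$ and $\|x\|\le\pi/2$. If $\|x\|<\pi/2$, there is no other minimal curve with the same endpoints.
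\end{teo}

\begin{proof}
By Lemma \ref{klein}, $1$ is a nearest point to $e^{ix}$. If $\|x\|<\pi/2$, then $E(x\cot x)$ is positive and invertible, so it is the only one. Apply Lemma \ref{reduce}.
\end{proof}

For the endpoint problem we use the Earle--Hamilton theorem \cite{eh}: if a holomorphic map sends an open ball of a complex Banach space into a concentric ball of smaller radius, then it has a unique fixed point, to which all its orbits converge.

\begin{teo}\label{near}
If $u\in U_M$ and $\|u-1\|<\sqrt2$, then $u$ has a unique nearest point $v_0\in U_N$. Moreover $\|v_0-1\|<\sqrt2$.
\end{teo}

\begin{proof}
The spectrum of $u$ lies in an arc $|\arg\zeta|\le\theta_0<\pi/2$. Fix $\theta_0<\theta_1<\theta_2<\pi/2$ and put $m=1/\cos\theta_2$, $r=\tan\theta_2$. Let
$$
G(a)=2m\re a-1-a^*a=r^2-(a-m)^*(a-m),\qquad \mathcal B=\{a\in N:\|a-m\|<r\}.
$$
A unitary of $N$ lies in $\mathcal B$ exactly when its spectrum is contained in $|\arg\zeta|<\theta_2$. The map $G$ is operator concave, and $G(a^{-1})=(a^{-1})^*G(a)a^{-1}$. Also $G(u^{-1})\ge\eta$ for some $\eta>0$.

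\emph{Step 1: a holomorphic map of $\mathcal B$.} For $a\in\mathcal B$ and $s\in[0,1]$ set $a_s=((1-s)a^{-1}+su^{-1})^{-1}$. By concavity $G(a_s^{-1})\ge s\eta$, whence $G(a_s)\ge s\eta(m+r)^{-2}$. Since $a_s-a=s\,a(a^{-1}-u^{-1})a_s$, there are $c,K>0$, independent of $a$ and $s$, with
$$
\|a_s-m\|\le r-cs,\qquad \|a_s-a\|\le Ks .
$$
For $t\ge0$ the element $u+ta$ has positive invertible real part. So the spectrum of $w=a^{-1}u$ misses $(-\infty,0]$. The formula $\log w=\int_0^1(w-1)(s+(1-s)w)^{-1}ds$ gives
$$
X(a):=aE(\log(a^{-1}u))=\int_0^1\big(E(a_s)-a\big)\frac{ds}{s}.
$$
Fix $\delta>0$ with $c(1-\delta)-K\delta\ge c/2$, and let $\ell=\log(1/\delta)$. For $0<t\le1/\ell$, the element $a+tX(a)$ differs by at most $tK\delta$ from the convex combination
$$
(1-t\ell)a+t\int_\delta^1E(a_s)\frac{ds}s .
$$
Hence $\|a+tX(a)-m\|\le r-tc/2$. Now define
$$
T(a)=a\exp\big(tE(\log(a^{-1}u))\big)=a+tX(a)+O(t^2),
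$$
where the error is uniform on $\mathcal B$. For a fixed small $t\in(0,1)$, the holomorphic map $T$ sends $\mathcal B$ into the ball of radius $r-tc/4$. Let $v_0$ be its fixed point. Since $T$ preserves unitaries, $v_0=\lim T^k(1)$ is unitary.

\emph{Step 2: competitors in $\mathcal B$.} Let $v\in U_N\cap\mathcal B$ and $z=\log(v^*u)$. By (\ref{expo}),
$$
d_2(u,T(v))^2\le\|z-tE(z)\|_2^2=d_2(u,v)^2-(2t-t^2)\|E(z)\|_2^2 .
$$
Iterating, $d_2(u,v_0)\le d_2(u,v)$. Equality forces $E(z)=0$, so that $T(v)=v$ and $v=v_0$.

\emph{Step 3: arbitrary competitors.} Let $F:\mathbb T\to\mathbb T$ be the continuous map which fixes the arc $|\arg\zeta|\le\theta_1$ and folds the complementary arc linearly onto it. For small real $\varphi$ put $F_\varphi(\zeta)=e^{i\varphi}F(e^{-i\varphi}\zeta)$. Then $F_\varphi(u)=u$ and $F_\varphi(U_N)\subset\mathcal B$.

The map $F_\varphi$ contracts arcs, hence also chords. By (\ref{lip}) it contracts the $2$-norm distance of unitaries. It contracts $d_2$ as well. To see this, subdivide a minimal geodesic finely, and note that $F_\varphi$ is norm continuous and that $d_2(a,b)/\|a-b\|_2\to1$ as $\|a-b\|\to0$. Therefore, for every $v\in U_N$,
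$$
d_2(u,v)\ge d_2(u,F_\varphi(v))\ge d_2(u,v_0).
$$
If equality holds, then $F_\varphi(v)=v_0$ for all small $\varphi$. But $F_\varphi(\zeta)$ is not constant in $\varphi$ when $|\arg\zeta|>\theta_1$. So the spectrum of $v$ lies in $|\arg\zeta|\le\theta_1$, and $v=F(v)=v_0$.
\end{proof}

\begin{rem}
The results of this section hold, with the same proofs, for any unital inclusion of von Neumann algebras with a faithful normal tracial state, using the quotient metric of $U_M/U_N$. For matrices with the Frobenius norm, Theorem \ref{initial} thus strengthens \cite{la}: only the operator norm of the velocity has to be bounded by $\pi/2$.
\end{rem}

\section{Geodesics in the ball of radius $r_\lambda$}

The index enters through the next lemma.

\begin{lem}\label{ball}
If $q\in\um$ and $\|q-p\|<r_\lambda$, then $q=upu^*$ for some $u\in U_M$ with $\|u-1\|<\sqrt2$.
\end{lem}

\begin{proof}
Write $q=upu^*$. Then $\|q-p\|$ is the larger of $\|(1-p)up\|$ and $\|(1-p)u^*p\|$. Since $N$ is finite, $E(u)^*E(u)$ and $E(u)E(u)^*$ are unitarily equivalent. Thus
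\begin{equation}\label{norm}
\|q-p\|^2=\|1-E(u)^*E(u)\| .
\end{equation}
Multiplying $u$ on the right by a unitary of $N$, we may assume $E(u)\ge0$. As $1-r_\lambda^2=(1-2\lambda)^2$, there is $\eta>0$ with $E(u)\ge1-2\lambda+2\eta$. The operator $D=\frac12(1-\re u)$ is positive, commutes with $u$, and satisfies $E(D)\le\lambda-\eta$.

Apply $E-\lambda\,\mathrm{id}$ entrywise to the positive matrix
$$
\begin{pmatrix}D&Du^*\\ uD&D\end{pmatrix}=\begin{pmatrix}1\\u\end{pmatrix}D\begin{pmatrix}1&u^*\end{pmatrix}.
$$
Then multiply by $(1\ \ u^*)$ on the left and by its adjoint on the right. This gives
$$
E(D)+u^*E(D)u+2\re\big(E(Du^*)u\big)\ge4\lambda D=2\lambda-2\lambda\re u .
$$
So $b=\lambda+E(uD)\in N$ satisfies $\re(b^*u)\ge\eta$.

Write $b=v|b|$ with $v\in U_N$. Let $\zeta$ be in the spectrum of $v^*u$, with approximate unit eigenvectors $\xi_k$. From $b^*u=|b|v^*u$ we get $\eta\le\re\zeta\,\langle|b|\xi_k,\xi_k\rangle+o(1)$, and so $\re\zeta>0$. The unitary $uv^*$ has the same spectrum as $v^*u$, and it also carries $p$ to $q$.
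\end{proof}

With $e$ and $P$ as in Section 2, put
$$
u_0=1-2e,\qquad q_0=u_0pu_0,\qquad \beta=\pi\lambda ,
$$
and let $\sy$ be the set of symmetries of $P$. We can now prove the main result.

\begin{teo}\label{main}
If $p_1,p_2\in\um$ and $\|p_1-p_2\|<2\sqrt{\lambda(1-\lambda)}$, then there is a geodesic joining them which has minimal length among all piecewise smooth curves in $\um$. It is the only minimal curve from $p_1$ to $p_2$.

The radius is optimal for every inclusion: $\|q_0-p\|=2\sqrt{\lambda(1-\lambda)}$, and infinitely many minimal geodesics join $p$ to $q_0$.
\end{teo}

\begin{proof}
The group $U_M$ acts transitively and isometrically, so we may take $p_1=p$. Choose $u$ for $p_2$ by Lemma \ref{ball}. By Theorem \ref{near} it has a unique nearest point $v_0$. The sum $u+v_0$ has positive invertible real part, so $-1$ is not in the spectrum of $uv_0^*$. Lemma \ref{reduce} gives the first assertion.

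Since $E(u_0)=1-2\lambda$, formula (\ref{norm}) gives $\|q_0-p\|=r_\lambda$. For $s\in\sy$ let $x_s=\pi s(e-\lambda)$. Then $\|x_s\|=\pi(1-\lambda)<\pi$, and
\begin{equation}\label{xs}
\exp(ix_s)=u_0\exp(-i\beta s),\qquad x_s\cot x_s=-\pi(e-\lambda)\cot\beta .
\end{equation}
Hence $E(x_s)=E(x_s\cot x_s)=0$. By Theorem \ref{initial} all the curves $\gamma_{x_s}$ are minimal from $p$ to $q_0$. They have the same speed and distinct initial velocities.
\end{proof}

\section{Perturbations of the point $q_0$}

In this section $\lambda<1/2$. We set $C=\cos\beta>0$ and $S=\sin\beta$. By (\ref{xs}), the unitaries $C+iSs$, $s\in\sy$, are nearest points to $u_0$. We shall perturb $u_0$ and reduce the nearest point problem to a problem on $\sy$, by the Lyapunov--Schmidt method. The letters $K,c$ and the symbols $O(\cdot)$ stand for constants that depend only on $\lambda$.

Repeating the downward construction gives factors $Q\subset R\subset P\subset N$ and Jones projections $f\in N$ and $g\in P$. The projection $f$ commutes with $R$ and implements $E_R$ on $P$. The projection $g$ commutes with $Q$ and implements $E_Q$ on $R$. The analogues of (\ref{corners}) hold for both. Put $Ls=s-E_R(s)$ for $s\in P$. For $s\in\sy$ and $n\in N$ let $n^\pm=\frac12(n\pm sns)$. The tangent space of $\sy$ at $s$ is $T_s=\{n\in P_h:n=n^-\}$.

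We need estimates in the $2$-norm for maps which are analytic in the operator norm. Consider a product of open norm balls in von Neumann subalgebras of $M$, the scalars included. Call a map $G$ from it to $M$ \emph{regular} if it is bounded and holomorphic, with differentials uniformly bounded for $\|\cdot\|_1$. We shrink the balls slightly whenever necessary.

Regularity is preserved by sums, products, compositions, trace preserving expectations and holomorphic functional calculus. By Cauchy's formula it also passes to Taylor coefficients and remainders. Cauchy's estimates bound the differentials of $G$ in the operator norm, and interpolation bounds them in the $2$-norm.

If $\psi=\tau\circ G$, then $d\psi(n)=\tau(n\nabla\psi)$ with $\nabla\psi$ bounded and holomorphic. So the Hessian of $\psi$ is bounded for the operator norm. Being symmetric, it has the same bound for $\|\cdot\|_1$, and $\nabla\psi$ is regular. In particular $G$ and $\nabla\psi$ are Lipschitz for $\|\cdot\|_2$, and
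\begin{equation}\label{taylor}
|\psi(z')-\psi(z)-d\psi_z(z'-z)|\le K\|z'-z\|_2^2 .
\end{equation}

Let $\mu$ be a real constant, to be chosen below. For $\eps\in\mathbb C$, $b,s\in P$ and $\xi\in N$, define
\begin{gather*}
\sigma_\eps=\exp(\eps[e,f])\,u_0\exp(-\eps[e,f]),\qquad
u_\eps(b)=\exp(i\mu\eps^2be)\,\sigma_\eps\exp(i\mu\eps^2be),\\
v(s,\xi)=\exp(i\xi/2)(C+iSs)\exp(i\xi/2),\\
B=\tfrac12\big(u_\eps(b)v(-s,-\xi)+v(s,\xi)u_\eps(-b)\big),\qquad J(\eps,b,s,\xi)=\tau(h(B)).
\end{gather*}
At $\eps=0$, $\xi=0$ we have $B=B_0:=Cu_0$ for \emph{every} $s\in P$. Hence $J$ is the trace of a regular map for $\|b\|,\|s\|<3$ and small $\eps,\xi$. We call $(\eps,b,s)$ \emph{real data} if $\eps$ is real and small, $b=b^*$, $\|b\|\le2$ and $s\in\sy$. For real data and $\xi=\xi^*$, (\ref{dist}) says that $J=d_2(u_\eps(b),v(s,\xi))^2$.

\begin{lem}\label{ls}
For a suitable $\mu$ there is a regular map $\xi(\eps,b,s)$, vanishing at $\eps=0$, with the following properties for real data.
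\begin{enumerate}
\item $\xi$ is selfadjoint, and the gradient $Z=\nabla_\xi J$ at $\xi(\eps,b,s)$ belongs to $T_s$.
\item Put $v_s=v(s,\xi(\eps,b,s))$ and $\Phi(b,s)=d_2(u_\eps(b),v_s)^2$. Then
$$
\Phi(b,s)=c_\eps+\kappa\eps^2\big(\|Ls\|_2^2-2\tau(bs)+\eps\Psi_0(\eps,b,s)\big),
$$
where $\kappa>0$, $c_\eps$ is independent of $b,s$, and $\Psi_0$ is the trace of a regular map.
\item $\Phi(b,s)=\Phi(-b,-s)=\Phi(wbw^*,wsw^*)$ for $w\in U_Q$.
\end{enumerate}
\end{lem}

\begin{proof}
We have $h'(B_0)=-\frac2S\big(\beta(1-e)+(\pi-\beta)e\big)$, so that
\begin{equation}\label{crit}
h'(B_0)u_0=\tfrac{2\pi}S(e-\lambda)\in\ker E .
\end{equation}
Thus $\nabla_\xi J=0$ at $\eps=0$, $\xi=0$, for all $s\in P$.

Let us expand $J$ to second order in $(\eps,\xi)$, for real data and $\xi=\xi^*$. For selfadjoint $\Delta$, the quadratic part of $\tau(h(B_0+\Delta))$ is
$$
a_0\|(1-e)\Delta(1-e)\|_2^2+a_1\|e\Delta e\|_2^2+a_2\|e\Delta(1-e)\|_2^2 .
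$$
Here $a_0=h''(C)/2$, $a_1=h''(-C)/2$ and $a_2=(h'(C)-h'(-C))/2C$ are positive. Put $\eta=f-\lambda$, so that $E_P(\eta)=0$. To first order,
$$
\sigma_\eps=u_0+2\eps(e\eta+\eta e),\qquad v(s,\xi)=C+iSs+iC\xi-Ss\xi^+ .
$$
Therefore, again to first order,
$$
\Delta=B-B_0=-S\re(u_0s\xi^+)+e\zeta+\zeta^*e,\qquad \zeta=2\eps C\eta-i\eps S[\eta,s]+iC\xi^\circ .
$$
The first summand is diagonal with respect to $e$. The rest is codiagonal, and
$$
\|e\zeta\|_2^2=\lambda\big(4\eps^2C^2\|\eta\|_2^2+4\eps^2S^2\|\eta^-\|_2^2+C^2\|\xi^\circ\|_2^2\big).
$$
By (\ref{crit}), the linear part $\tau(h'(B_0)\Delta)$ equals $\re\tau\big(h'(B_0)(u_\eps(b)-u_0)v(s,\xi)^*\big)$. Since $E\big(2h'(B_0)(e\eta+\eta e)\big)=-4\beta\eta/S$, to second order this is
$$
4\beta\eps\,\tau(s\eta^+\xi)+4\mu\lambda(\pi-\beta)\eps^2\tau(bs)+\mathrm{const}\cdot\eps^2 .
$$
The second order term of $\sigma_\eps$ contributes only to the constant, because it is selfadjoint and $s$ commutes with $h'(B_0)$. Altogether, up to terms of third order,
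\begin{equation}\label{quad}
J=J_0+\tfrac12\tau(\xi H_s\xi)+4\beta\eps\,\tau(s\eta^+\xi)+\eps^2\big(k_0+k_1\|\eta^-\|_2^2+4\mu\lambda(\pi-\beta)\tau(bs)\big),
\end{equation}
with constants $J_0,k_0$ and $k_1>0$. By (\ref{corners}), the Hessian $H_s$ vanishes on $P^-$. On each of $P^+$, $(N\ominus P)^+$ and $(N\ominus P)^-$ it is a positive scalar independent of $s$.

Let $H_s^\dagger$ be the inverse of $H_s$ on these three spaces, and zero on $P^-$. It is a fixed linear combination of the maps sending $n$ to $n$, $sns$, $E_P(n)$ and $sE_P(n)s$. Use this formula to define $H_s^\dagger$ for all $s\in P$, and let $H_s$ always denote the Hessian of $J$ in $\xi$ at $\eps=0$, $\xi=0$. Consider the regular map
$$
\xi\mapsto-H_s^\dagger(\nabla_\xi J-H_s\xi).
$$
It is $O(|\eps|+\|\xi\|^2)$. Its differential in $\xi$ is $O(|\eps|+\|\xi\|)$ in the operator norm and, by symmetry of the Hessians, in $\|\cdot\|_1$. So it has a unique small fixed point $\xi(\eps,b,s)$, obtained by iteration. Differentiating the fixed point equation shows that $\xi$ is regular. For real data the equation says that $\xi\perp P^-$ and $H_s^\dagger\nabla_\xi J=0$. This proves 1.

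To first order, $\xi$ minimizes (\ref{quad}). As $s\eta^+\in(N\ominus P)^+$, the terms involving $\xi$ contribute $-k_2\eps^2\|\eta^+\|_2^2$ with $k_2>0$. Moreover
$$
\|\eta\|_2^2-\|\eta^+\|_2^2=\|\eta^-\|_2^2=\tfrac14\|[f,s]\|_2^2=\tfrac\lambda2\|Ls\|_2^2 .
$$
So 2 holds with $\kappa=\lambda(k_1+k_2)/2$ and $\mu=-\kappa/(2\lambda(\pi-\beta))$. The function $\kappa\eps^3\Psi_0$ is the Taylor remainder in $\eps$ of $J(\eps,b,s,\xi(\eps,b,s))$.

Finally, $Q$ commutes with $e$ and $f$, so $J$ is invariant under conjugation by $U_Q$. It is also invariant under $(b,s,\xi)\mapsto(-b,-s,-\xi)$, because $d_2(u^*,v^*)=d_2(u,v)$. Uniqueness of the fixed point gives 3.
\end{proof}

\begin{lem}\label{compare}
For real data and $\dot s\in T_s$, the derivative of $\Phi(b,\cdot)$ along $\sy$ satisfies
\begin{equation}\label{grad}
d\Phi(\dot s)=(S/C)\,\tau(Z\dot s)+O(|\eps|\,\|Z\|_2\|\dot s\|_2).
\end{equation}
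Moreover, given $\eps$, $b$ and any $v\in U_N$, there is $s\in\sy$ such that
\begin{equation}\label{lower}
d_2(u_\eps(b),v)^2\ge\Phi(b,s)-K\|Z\|_2^2 .
\end{equation}
\end{lem}

\begin{proof}
By regularity,
\begin{equation}\label{vs}
v_s=C+iSs+\eps W(s),
\end{equation}
where $W$ is bounded in norm and Lipschitz for $\|\cdot\|_2$. At $\xi=0$ the differential $\partial_\xi v$ is $\zeta\mapsto i(C+iSs)\zeta^++iC\zeta^-$. So for small $\xi$ it maps $N_h$ onto the tangent space of $U_N$, with inverse bounded in both norms. By (\ref{vs}) it carries a vector $(S/C)\dot s+O(|\eps|\|\dot s\|_2)$ to the derivative of $v_s$ along $\dot s$. This proves (\ref{grad}).

Write $u=u_\eps(b)$ and $uv_s^*=e^{ix}$ with $\|x\|<\pi$. The derivative of $d_2(u,\cdot)^2$ at $v_s$ along $i\zeta v_s$ is $-2\tau(x\zeta)$. Hence $\|E(x)\|_2\le K\|Z\|_2$. Also $\|x-x_s\|\le K|\eps|$, so (\ref{xs}) gives $\|E(x\cot x)\|\le K|\eps|$.

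Given $v$, let $d=\inf_s\|v-v_s\|_2$. If $d=0$ the infimum is attained, because $s\mapsto v_s$ is bi-Lipschitz and $\sy$ is complete. So in all cases we can choose $s$ such that $n=v-v_s$ has $\|n\|_2\le2d$. Put $k=E_P(\im n)$ and $\delta=\|n-ik\|_2$. We claim that $\delta\ge c\|n\|_2$.

In the identity $v_sn^*+nv_s^*+nn^*=0$, replace $v_s$ by $C+iSs$ and $n$ by $ik$. This gives
$$
\|(Ss+k)^2-S^2\|_2\le K(\delta+|\eps|\|n\|_2).
$$
The same kind of bound then holds for $\|Ss+k-Ss_1\|_2$, where $s_1\in\sy$ is the sign of $Ss+k$. In particular $\|s_1-s\|_2\le K\|n\|_2$. By (\ref{vs}),
$$
\tfrac12\|n\|_2\le\|v-v_{s_1}\|_2\le K(\delta+|\eps|\|n\|_2),
$$
and the claim follows for small $\eps$.

The diagonal and codiagonal parts of $\re(u_0n^*)$ are $\re(u_0\re n)$ and $i[e,\im n]$. So (\ref{corners}) and $\lambda<1/2$ give $\|\re(u_0n^*)\|_2\ge c\delta$. It follows that $\|\re(un^*)\|_2\ge c\|n\|_2$ for small $\eps$. Lemma \ref{klein} now yields
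$$
d_2(u,v)^2\ge\Phi(b,s)-K\|Z\|_2\|n\|_2+c\|n\|_2^2 ,
$$
which implies (\ref{lower}).
\end{proof}

\section{The Hopf--Rinow property}

We keep the assumptions of Section 5 in the next two lemmas. Fix a symmetry $\varsigma\in Q$ of trace zero, and a small $\delta\in(0,1/4]$. Let $\mathcal T$ be the set of $t\in Q_h$ which commute with $\varsigma$ and satisfy $\|t-\frac12\|\le\delta$. A \emph{model pair} $(t,w)$ consists of $t\in\mathcal T$ and a symmetry $w\in Q$ with $w\varsigma=-\varsigma w$ and $wt=tw$. To it we attach
$$
s(t,w)=\sqrt{1-t^2}\,w+t\varsigma(2g-1)\in\sy .
$$
Note that $Ls(t,w)=b_0(t)$, where $b_0(t)=2t\varsigma(g-\lambda)$ is defined for all $t\in\mathcal T$.

The leading term of $\Phi(b_0(t),s)$ is, up to constants, $\|Ls-b_0(t)\|_2^2$. We shall choose $t$ so that this has infimum zero but never vanishes. The two lemmas show that the higher order terms do not interfere, once $b_0(t)$ is slightly corrected. Write $g_1=g$ and $g_2=1-g$.

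\begin{lem}\label{model}
If $\delta$ is small, there are functions $\alpha_1,\alpha_2$, holomorphic near $(0,\frac12)\in\mathbb C^2$ and real at real points, with the following property. Put
$$
b(t)=b_0(t)+\eps b_1(t),\qquad b_1(t)=\varsigma\big(\alpha_1(\eps,t)g_1+\alpha_2(\eps,t)g_2\big).
$$
Then, for small real $\eps$ and every model pair, $s(t,w)$ is a critical point of $\Phi(b(t),\cdot)$ on $\sy$.
\end{lem}

\begin{proof}
First let $t$ be a scalar, and $s=s(t,w)$. The algebra $A$ generated by $\varsigma,w,e,f,g$ is the tensor product of $M_2(\mathbb C)$ and the finite dimensional Temperley--Lieb algebra of $e,f,g$. It is invariant under $E$ and $E_P$, and $A\cap P=M_2(\mathbb C)\otimes\mathrm{span}\{g_1,g_2\}$. The iteration defining $\xi$ stays in $A$, so $Z\in A\cap T_s$. If $d\Phi$ vanishes on $A\cap T_s$, then (\ref{grad}) with $\dot s=Z$ gives $Z=0$, and so $d\Phi=0$ on all of $T_s$.

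Let $\omega=iw\varsigma$. The space $A\cap T_s$ is spanned by the four vectors
$$
\omega g_j,\qquad \dot s_j=\big(\sqrt{1-t^2}\,\varsigma+(-1)^jtw\big)g_j\qquad(j=1,2).
$$
By Lemma \ref{ls}(3), the map $s'\mapsto-\omega s'\omega$ preserves $\Phi(b(t),\cdot)$. It fixes $s$ and reverses $\omega g_j$, so $d\Phi(\omega g_j)=0$. By Lemma \ref{ls}(2) and $Ls=b_0(t)$, we have $d\Phi(\dot s_j)=0$ provided that
$$
2\tau(g_j)\sqrt{1-t^2}\,\alpha_j=\partial_s\Psi_0\big(\eps,b_0(t)+\eps b_1(t),s\big)(\dot s_j).
$$
The right side depends on the unknowns only through $\eps\alpha_1$ and $\eps\alpha_2$. The implicit function theorem therefore solves these two equations. The solutions do not depend on $w$.

For a general model pair, $t$ commutes with $A$. Together they generate $W^*(t)\otimes A$, with the product trace, and $E,E_P$ act on the second factor. So $\xi$ and $Z$ are computed pointwise over the spectrum of $t$. Hence $Z=0$, and (\ref{grad}) concludes the proof.
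\end{proof}

\begin{lem}\label{approx}
Let $t\in\mathcal T$, $s\in\sy$ and $\rho=\|Ls-b_0(t)\|_2$. There is a symmetry $w\in Q$ anticommuting with $\varsigma$ such that $t'=\frac12(t+wtw)$ satisfies
$$
\|t-t'\|_2+\|s-s(t',w)\|_2\le K\rho .
$$
\end{lem}

\begin{proof}
We write $\approx$ when the difference has $2$-norm at most $K\rho$. All the elements below are bounded in norm by constants. Put $a=t\varsigma$ and $n=E_R(s)-2\lambda a\in R$. Then $s\approx n+2ag$, so
$$
1\approx n^2+2nag+2gan+4a^2g .
$$
Compress this by $1-g$. By (\ref{corners}) and $\lambda<1/2$ we get $n^2\approx1$. Multiplying by $1-g$ on the left and by $g$ on the right, we then get $(1-g)nag\approx0$. So $na\approx E_Q(n)a$ by (\ref{corners}), and $n\approx E_Q(n)$.

Thus $s\approx m+a(2g-1)$, with $m=E_Q(n)+a\in Q_h$. Squaring and multiplying by $g_1$ and by $g_2$ gives
$$
m^2\approx1-t^2,\qquad am\approx-ma .
$$
The sign and the absolute value are Lipschitz on $\{|x|\ge1/4\}$. So (\ref{lip}) gives $\varsigma m\approx-m\varsigma$ and $tm\approx mt$.

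Replace $m$ by $\frac12(m-\varsigma m\varsigma)$. Since $Q$ is a finite factor and $\tau(\varsigma)=0$, we can write $m=w|m|$ with $w$ a symmetry anticommuting with $\varsigma$. As $1-t^2$ is bounded below, the joint spectral measure gives $|m|\approx\sqrt{1-t^2}$. Hence $m\approx w\sqrt{1-t^2}$ and $tw\approx wt$. It follows that $t\approx t'$ and $s\approx s(t',w)$. Clearly $(t',w)$ is a model pair.
\end{proof}

\begin{teo}\label{hr}
If $[M:N]=2$, any two points of $\um$ are joined by a minimal geodesic. If $2<[M:N]<\infty$ and $M$ has separable predual, then every norm neighbourhood of $q_0$ contains a point which is not joined to $p$ by any minimal curve.
\end{teo}

\begin{proof}
Suppose that the index is $2$. By Goldman's theorem (see \cite{jo}), $E=\frac12(\mathrm{id}+\theta)$ for an automorphism $\theta$ of $M$ of period two. Given $u\in U_M$, let $w=u\theta(u)^*$, so that $\theta(w)=w^*$. The spectral projection $k$ of $w$ at $-1$ is fixed by $\theta$, hence lies in $N$. If $k\ne0$, the downward construction for $kNk\subset kMk$ gives a symmetry $\sigma$ of $kMk$ with $E(\sigma)=0$. If $k=0$, take $\sigma=0$. Put
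$$
x=\tfrac12\big((1-k)\operatorname{Arg}w+\pi\sigma\big).
$$
Then $e^{2ix}=w$, $\theta(x)=-x$ and $\|x\|\le\pi/2$. Moreover $\theta(e^{-ix}u)=e^{ix}w^*u=e^{-ix}u$, so $e^{-ix}u\in U_N$. Thus $\gamma_x$ joins $p$ to $upu^*$, and it is minimal by Theorem \ref{initial}.

\medskip

Now let $\lambda<1/2$, let $\eps>0$ be small, and let $t\in\mathcal T$. Put $\rho(s)=\|Ls-b_0(t)\|_2$. By Lemma \ref{ls},
\begin{equation}\label{phi}
\Phi(b(t),s)=c_\eps+\kappa\eps^2\big(\rho(s)^2-\|b_0(t)\|_2^2+\eps\Psi(t,s)\big),
\end{equation}
where $\Psi(t,s)=\Psi_0(\eps,b(t),s)-2\tau(b_1(t)s)$. This is the trace of a regular map, with bounds independent of $\eps$. On model pairs it is computed pointwise, as in Lemma \ref{model}. So $\Psi(t',s(t',w))=\tau(\phi(t'))$, for a function $\phi$ which is holomorphic near $\frac12$ and bounded independently of $\eps$. We claim that for every $s\in\sy$,
\begin{equation}\label{key}
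|\Psi(t,s)-\tau(\phi(t))|\le K\rho(s)^2,\qquad \|Z\|_2\le K\eps^2\rho(s),
\end{equation}
where $Z$ is taken at $(\eps,b(t),s)$.

Choose $w,t'$ by Lemma \ref{approx} and put $s'=s(t',w)$. Conjugation by $iw\varsigma$ sends $s'$ to $-s'$. It also sends $b(t)$ to $-b(wtw)$, and likewise for $b_0$. By Lemma \ref{ls}(3), $\Psi(t,s')=\Psi(wtw,s')$. Also $\tau(\phi(t))=\tau(\phi(wtw))$. Since $t'$ is the midpoint of $t$ and $wtw$, the linear terms in (\ref{taylor}) cancel, and
$$
\Psi(t,s')=\Psi(t',s')+O(\rho^2)=\tau(\phi(t'))+O(\rho^2)=\tau(\phi(t))+O(\rho^2).
$$
By Lemma \ref{model}, the gradient $G'=\nabla_s\Psi(t',s')$ is orthogonal to $T_{s'}$, so it commutes with $s'$. For $n=s-s'$ we have $s'n+ns'=-n^2$. Hence $\tau(G'n)=-\frac12\tau(G's'n^2)=O(\rho^2)$. The gradient is Lipschitz, so (\ref{taylor}) gives $\Psi(t,s)=\Psi(t,s')+O(\rho^2)$. This is the first estimate in (\ref{key}).

The Lipschitz property also gives $\|[\nabla_s\Psi(t,s),s]\|_2\le K\rho$. Differentiating (\ref{phi}), we obtain $|d\Phi(\dot s)|\le K\eps^2\rho\|\dot s\|_2$ for $\dot s\in T_s$. The second estimate follows from (\ref{grad}) with $\dot s=Z$.

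Put $u=u_\eps(b(t))$ and $m_0=c_\eps+\kappa\eps^2\big(\eps\tau(\phi(t))-\|b_0(t)\|_2^2\big)$. For small $\eps$, (\ref{phi}) and (\ref{key}) show that
\begin{equation}\label{up}
d_2(u,v_s)^2\le m_0+K\eps^2\rho(s)^2\qquad\text{for all } s\in\sy .
\end{equation}
Together with (\ref{lower}), they also show that each $v\in U_N$ satisfies
\begin{equation}\label{down}
d_2(u,v)^2\ge m_0+c\,\eps^2\rho(s)^2\qquad\text{for some } s\in\sy .
\end{equation}

It remains to choose $t$. Write $Q=M_2(Q_0)$ with $\varsigma=\mathrm{diag}(1,-1)$, and take a Haar unitary $z\in Q_0$. The unitary operator $\operatorname{Ad}z$ on the separable space $L^2(Q_0)$ has countably many eigenvalues. Hence there is $\zeta\in\mathbb T$ such that $z$ and $\zeta z$ are not unitarily equivalent in $Q_0$. Let
$$
t=\mathrm{diag}(t_1,t_2),\qquad t_1=\tfrac12+\tfrac\delta\pi\operatorname{Arg}z,\qquad t_2=\tfrac12+\tfrac\delta\pi\operatorname{Arg}(\zeta z).
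$$
Then $t_1$ and $t_2$ are not unitarily equivalent. So no symmetry of $Q$ anticommuting with $\varsigma$ commutes with $t$. By Lemma \ref{approx}, $\rho(s)>0$ for all $s\in\sy$.

On the other hand, $t_1$ and $t_2$ have the same distribution. They are therefore approximately unitarily equivalent in the factor $Q_0$. This gives symmetries $w_k\in Q$ anticommuting with $\varsigma$ such that $t_k'=\frac12(t+w_ktw_k)\to t$. Then $\rho(s(t'_k,w_k))=\|b_0(t'_k)-b_0(t)\|_2\to0$.

By (\ref{up}) and (\ref{down}), the infimum of $d_2(u,\cdot)^2$ over $U_N$ equals $m_0$ and is not attained. By Lemma \ref{reduce}, no minimal curve joins $p$ to $upu^*$. Finally, $\|u-u_0\|\le K\eps$, so $upu^*\to q_0$ in norm as $\eps\to0$.
\end{proof}

\begin{rem}
Separability cannot be dropped. Consider an ultrapower $N^\omega\subset M^\omega$ and a unitary $u=(u_k)$. Choose $v_k\in U_N$ minimizing $d_2(u_k,\cdot)$ up to $1/k$. By (\ref{dist}), $(v_k)$ is a nearest point to $u$. So in ultrapowers minimal geodesics always exist.
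\end{rem}

\end{document}
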